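\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Cyc}{\mathfrak{C}}
\newcommand{\Dih}{\mathfrak{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\kk}{\mathrm{k}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\begin{document}
\title[Finite groups acting on singular cubic threefolds]{Finite groups acting on singular cubic threefolds: a short proof of Avilov's theorem}
\author{Claude}
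\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Avilov's theorem on singular cubic $G$-Fano threefolds that are not $G$-birational to $\PP^3$, to a quadric, or to a $G$-Mori fibration over a curve or a surface. This includes the $\Alt_5$-birational superrigidity of the Segre cubic. The proof uses no classification of singular cubics and no computer calculations.
\end{abstract}
\maketitle

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero, and $G$ is a finite group. A \emph{$G$-Mori fibration} is an equivariant contraction $X\to Y$ of projective varieties such that $\dim Y<\dim X$, the variety $X$ is terminal, its invariant Weil divisors are $\QQ$-Cartier, $\rho^G(X/Y)=1$, and $-K_X$ is relatively ample. When $Y$ is a point and $K_X$ is Cartier, $X$ is called a \emph{$G$-Fano variety}. Thus a cubic threefold $X$ is $G$-Fano exactly when it is terminal and $\rk\Cl(X)^G=1$. For a threefold $X$, a group $G\subset\Aut(X)$ is \emph{linearizable} if $X$ is $G$-birational to $\PP^3$, and \emph{of fiber type} if $X$ is $G$-birational to a $G$-Mori fibration with $\dim Y>0$.

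Conjugacy classes of finite subgroups of the Cremona group $\operatorname{Cr}_3(\kk)$ correspond to equivariant birational classes of rational three-dimensional $G$-Mori fibrations. One would therefore like to know which rational cubic threefolds give classes that do not come from simpler varieties. Such cubics are singular, because smooth cubic threefolds are irrational \cite{CG}. Nodal cubics were divided into fifteen types by Finkelnberg and Werner \cite{FW}, and the action of $\Alt_6$ on the Segre cubic was studied by Cheltsov and Shramov \cite{CS14}. The general result is due to Avilov.

\begin{theorem}[{\cite{Av}}]\label{main}
Let $X\subset\PP^4$ be a rational cubic threefold which is $G$-Fano for a finite group $G\subset\Aut(X)$. Assume that $G$ is not linearizable and not of fiber type, and that $X$ is not $G$-birational to a smooth quadric. Then, in suitable coordinates, one of the following holds:
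\begin{enumerate}
\item[1.] $X=\{\sum_{i=0}^5x_i=\sum_{i=0}^5x_i^3=0\}\subset\PP^5$ is the Segre cubic, and $G$ is $\Aut(X)=\Sym_6$, $\Alt_6$, a standard $\Sym_5$ or a standard $\Alt_5$;
\item[2.] $X=\{x_0x_1x_2-x_3x_4x_5=\sum_{i=0}^5x_i=0\}\subset\PP^5$, and $G$ is $\Aut(X)=\Sym_3^2\rtimes\Cyc_2$, $\Cyc_3^2\rtimes\Cyc_4$, or the subgroup $\Sym_3^2$ which is transitive both on the coordinates and on the singular points.
\end{enumerate}
Moreover, for every group in case~1 the Segre cubic is a $G$-birationally superrigid $G$-Fano variety.
\end{theorem}

Group actions on singular cubics have since been studied in detail in \cite{CTZ} and \cite{CMTZ}. Superrigidity in case~2 was proved in \cite{CTZ} for the full group, and by Cheltsov, Krylov and Ma'u \cite{CKM} for the other two groups. For the assertions of Theorem~\ref{main}, both \cite{CTZ} and \cite{CKM} refer to Avilov's work, and we know of no other proof.

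The proof in \cite{Av} goes through the list of \cite{FW} in the nodal case. In the non-nodal case it uses the formula for the degree of the dual variety, the local theory of cDV points, and Prokhorov's results \cite{Pr13} on del Pezzo threefolds. Its superrigidity part relies on a computer calculation and on the description of invariant curves and orbits in \cite{CS16}. We replace all of this by two elementary observations.

The first is that, in coordinates given by five independent singular points, any other singular point has three or five nonzero coordinates, and at most one has five. This determines the orbit of a singular point, and then the equation and the automorphisms of $X$. The types of the singularities play no role. The second is that a $3$-cycle preserves the ratio of two coordinates which it does not move. So an $\Alt_5$-orbit $O$ without fixed points of $3$-cycles is isolated by forms of degree at most $|O|/3$, and this is exactly the bound that the $4\mu^2$-inequality requires.

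We keep the general plan of \cite{Av} and several of its short arguments: the projections from invariant subspaces, the use of the Cayley cubic, the constructions of Section~\ref{s:small}, the conics through four nodes, the cubics through an orbit of length five, and the degree estimates for curves. The quartic curves of Section~\ref{s:small} appear earlier in \cite{CLSS}; see also \cite{Do}. Equation~\eqref{eq:pencil} is known for nine-nodal cubics from \cite{SB}. The ten-point configuration of Section~\ref{s:orbits} represents the matroid $R_{10}$, which was related to the Segre cubic in \cite{Gw}. Apart from textbook facts, we quote only \cite{CG}, equivariant resolution and the equivariant minimal model program, and the general theorems of Section~\ref{s:tools}. All of these are also used in \cite{Av}.

In Section~\ref{s:orbits} we show that an orbit of singular points has length $10$, $9$, $6$ or $5$, and find $X$ in the first two cases. Section~\ref{s:tools} states the tools for proving superrigidity. Sections~\ref{s:segre} and~\ref{s:nine} treat lengths $10$ and $9$. Section~\ref{s:small} rules out lengths $6$ and $5$ and completes the proof.

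Our notation is as follows:
\begin{itemize}
\item $\Cyc_n$ and $\Dih_{2n}$ are the cyclic and dihedral groups of orders $n$ and $2n$;
\item $\Sym_n$ and $\Alt_n$ are the symmetric and alternating groups on $n$ letters;
\item a subgroup $\Sym_5$ or $\Alt_5$ of $\Sym_6$ is \emph{standard} if it fixes a letter;
\item $e_0,\dots,e_5$ is the standard basis of $\kk^6$.
\end{itemize}

\section{Orbits of singular points on cubic threefolds}\label{s:orbits}

\begin{assumption}\label{ass}
The pair $(X,G)$ satisfies the hypotheses of Theorem~\ref{main}, $F=0$ is the equation of $X$, and $\Sigma$ is the $G$-orbit of a singular point.
\end{assumption}

The set $\Sing X$ is nonempty by \cite{CG}, and finite because $X$ is terminal. The group $\Aut(X)$ acts on $\PP^4$, since the hyperplane class generates $\operatorname{Pic}(X)$.

\begin{lemma}\label{l:fib}
There is no dominant equivariant rational map from $X$ to a curve or a surface whose general fiber is covered by rational curves.
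\end{lemma}
\begin{proof}
Given such a map, complete its base, resolve the map and the singularities equivariantly, and run the $G$-minimal model program over the base (see \cite{Pr21}). As the general fiber is uniruled, the result is a $G$-Mori fibration whose base dominates the original one. So $G$ is of fiber type.
\end{proof}

\begin{lemma}\label{l:inv}
The group $G$ fixes no singular point of $X$, preserves no line or plane in $\PP^4$, and fixes no point of an invariant hyperplane.
\end{lemma}
\begin{proof}
Projection from a fixed singular point is either birational onto $\PP^3$ or a fibration by lines. Projection from an invariant plane is a fibration by surfaces of degree at most $3$, which are uniruled. All of these are excluded. In the other two cases Maschke's theorem, applied to the preimage of $G$ in $\operatorname{SL}_5(\kk)$, gives an invariant plane.
\end{proof}

We shall repeatedly use the fact that a cubic is singular at all coordinate points if and only if all its monomials are square-free.

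\begin{lemma}\label{l:span}
The orbit $\Sigma$ spans $\PP^4$.
\end{lemma}
\begin{proof}
Otherwise it spans a hyperplane $H$, by Lemma~\ref{l:inv}. Take four points of $\Sigma$ as the coordinate points of $H$. After rescaling and reordering the coordinates, $X\cap H$ is given by
$$x_0x_1x_2x_3\,(x_0^{-1}+\dots+x_r^{-1})=0,\qquad 0\le r\le 3.$$
For $r\le1$ this is a union of three planes with a single common point, which is then fixed. For $r=2$ it contains exactly one plane. For $r=3$ it is the Cayley cubic, whose only singular points are the coordinate points. Its projective automorphisms are therefore monomial, and the equation forces them to be permutations of the coordinates. Hence they preserve the plane $\sum x_i=0$. Each case contradicts Lemma~\ref{l:inv}.
\end{proof}

The next two lemmas use only the finiteness of $\Sing X$.

\begin{lemma}\label{l:planes}
\textup{(i)} No three singular points are collinear.

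\textup{(ii)} A plane through four singular points lies in $X$.

\textup{(iii)} Three planes in $X$ with a common line do not span $\PP^4$.
\end{lemma}
\begin{proof}
The partial derivatives of $F$ are quadrics, so if they vanish at three points of a line, they vanish on it. This gives (i). A line through two singular points lies in $X$, so the plane in (ii) contains six lines of $X$. If (iii) failed, $X$ would have a four-dimensional tangent space at every point of the common line.
\end{proof}

\begin{lemma}\label{l:key}
Suppose that the five coordinate points of $\PP^4$ are singular on $X$. Then every other singular point has three or five nonzero coordinates, and at most one has five.
\end{lemma}
\begin{proof}
We can write
\begin{equation}\label{eq:cremona}
F=x_0x_1x_2x_3x_4\cdot Q(x_0^{-1},\dots,x_4^{-1}),\qquad Q(y)=\sum_{i<j}a_{ij}y_iy_j.
\end{equation}
Inside the torus $x_0\cdots x_4\neq0$, inversion of the coordinates identifies $X$ with the quadric $Q=0$. The singular locus of a quadric is a linear space, so if it has finitely many points in the torus, it has at most one.

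In the same way, inside the torus of a coordinate hyperplane $H$, inversion identifies $X\cap H$ with an open subset of a plane. This is smooth, so no singular point has exactly four nonzero coordinates. None has exactly two, by Lemma~\ref{l:planes}(i).
\end{proof}

\begin{definition}
A \emph{frame} is a set of six points of $\PP^4$, any five of which are linearly independent.
\end{definition}

\begin{lemma}\label{l:frame}
If $|\Sigma|>5$, then $\Sigma$ contains a frame.
\end{lemma}
\begin{proof}
Suppose not, and take five points of $\Sigma$ as the coordinate points $p_0,\dots,p_4$. By Lemma~\ref{l:key} each other point of $\Sigma$ has exactly two zero coordinates, and so defines a pair of indices $\{i,j\}$. For such a pair the plane $x_i=x_j=0$ lies in $X$, by Lemma~\ref{l:planes}(ii).

No two of these pairs are disjoint, since the points $(0:0:a:b:1)$ and $(c:d:0:0:1)$ with $abcd\ne0$ form a frame together with $p_0,\dots,p_3$. By Lemma~\ref{l:planes}(iii), no three of them have the form $\{i,j\},\{j,k\},\{i,k\}$. Hence all the pairs share an index $i$, and $\Sigma\setminus\{p_i\}$ lies in the hyperplane $x_i=0$. But removing a non-coordinate point from $\Sigma$ leaves a spanning set. This contradicts the transitivity of $G$ on $\Sigma$.
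\end{proof}

In the hyperplane $\{\sum_{i=0}^5x_i=0\}\subset\PP^5$ put
$$\Sigma_9=\{[e_i-e_j]\mid 0\le i\le2,\ 3\le j\le5\},\qquad o=(1:1:1:-1:-1:-1).$$
Let $W=\Sym_3^2\rtimes\Cyc_2$ be the group of coordinate permutations preserving the partition $\{0,1,2\}\sqcup\{3,4,5\}$. It preserves $\Sigma_9$ and fixes $o$.

\begin{proposition}\label{p:config}
The orbit $\Sigma$ consists of five independent points, or is a frame, or is projectively equivalent to $\Sigma_9$ or to $\Sigma_9\cup\{o\}$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{l:span} and~\ref{l:frame} we may assume that $\Sigma$ strictly contains a frame $p_1,\dots,p_6$. Write $p_i=[v_i]$ with $\sum v_i=0$. Every vector has the form $\sum z_iv_i$, where the $z_i$ are unique up to a common summand.

Let $[\sum z_iv_i]$ be another point of $\Sigma$, and fix $i$. In the basis $(v_j)_{j\ne i}$ this point has coordinates $z_j-z_i$, while $p_i$ has five nonzero coordinates. By Lemma~\ref{l:key}, the value $z_i$ occurs exactly three times among $z_1,\dots,z_6$. As this holds for every $i$, our point is
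$$q_{abc}=[v_a+v_b+v_c]$$
for some triple $abc$. Complementary triples give the same point. Call a triple \emph{marked} if its point is in $\Sigma$. For a marked triple the plane $\langle p_a,p_b,p_c\rangle$ lies in $X$. So Lemma~\ref{l:planes}(iii) gives the rule:
\begin{center}
\emph{no pair of indices lies in three marked triples.}
\end{center}

After renumbering, the seventh point of $\Sigma$ is $q_{123}=q_{456}$, and the eighth, if there is one, is $q_{234}=q_{156}$. If there are no further points, then $\Sigma\setminus\{p_2,p_3\}$ lies in the hyperplane $z_2=z_3$. On the other hand, removing $q_{123}$ and any other point leaves at least five of the $p_i$, which span $\PP^4$. This contradicts transitivity, so $|\Sigma|\ge9$.

By the rule, any further marked triple and its complement separate $2$ from $3$ and $5$ from $6$. So any further point is $q_{1ab}$ with $a\in\{2,3\}$ and $b\in\{5,6\}$. Using the transpositions $(2\,3)$ and $(5\,6)$, we may take the ninth point to be $q_{126}$. The rule for the pairs $\{1,2\}$ and $\{1,6\}$ now leaves only $q_{135}$ as a possible tenth point. In the coordinates
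$$(x_0,\dots,x_5)=(z_1-z_2,\ z_3-z_4,\ z_5-z_6,\ z_2-z_3,\ z_4-z_5,\ z_6-z_1)$$
the first nine points form $\Sigma_9$, and $q_{135}=o$.
\end{proof}

\begin{proposition}\label{p:eq}
\textup{(i)} The group of projective transformations of $\PP^4$ preserving $\Sigma_9$ is $W$.

\textup{(ii)} If $\Sigma_9\subset\Sing X$, then $X$ is given by
\begin{equation}\label{eq:pencil}
x_0x_1x_2=\lambda x_3x_4x_5,\qquad \sum x_i=0,\qquad\lambda\neq0.
\end{equation}
If $\lambda\ne-1$, then $\Sing X=\Sigma_9$. If $\lambda=-1$, then $\Sing X=\Sigma_9\cup\{o\}$ and $X$ is the Segre cubic.
\end{proposition}
\begin{proof}
(i) View the points of $\Sigma_9$ as the edges of the graph $K_{3,3}$. A hyperplane $\sum c_ix_i=0$, where the $c_i$ are not all equal, contains $[e_i-e_j]$ if and only if $c_i=c_j$. The only way to disconnect $K_{3,3}$ by deleting at most three edges is to isolate one vertex. So the hyperplanes containing at least six points of $\Sigma_9$ are the six hyperplanes $x_i=0$. They form a frame in the dual space, so a projective transformation permuting them is a permutation of the coordinates. If it preserves $\Sigma_9$, it lies in $W$.

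(ii) Each of the nine planes $x_i=x_j=0$, $i\le2<j$, contains four points of $\Sigma_9$, and so lies in $X$. Taking $i=0$ gives $F=x_0q+bx_3x_4x_5$. The quadric $q$ vanishes on three planes in the hyperplane $x_1=0$, so it is divisible by $x_1$, and likewise by $x_2$. As $X$ is irreducible, we obtain \eqref{eq:pencil}.

At a singular point the six partial derivatives of $x_0x_1x_2-\lambda x_3x_4x_5$ are equal. If they vanish, the point is in $\Sigma_9$. If not, then $x_0=x_1=x_2$ and $x_3=x_4=x_5$, so the point is $o$, which is singular exactly when $\lambda=-1$. Finally, substitute
$$(x_0,\dots,x_5)=(y_1+y_2,\ y_0+y_2,\ y_0+y_1,\ y_4+y_5,\ y_3+y_5,\ y_3+y_4).$$
Then $\sum x_i=2\sum y_i$, and $3(x_0x_1x_2+x_3x_4x_5)=-\sum y_i^3$ when $\sum y_i=0$.
\end{proof}

\section{Superrigidity and non-canonical centers}\label{s:tools}

In this section $X$ is any $G$-Fano threefold. A linear system is \emph{mobile} if it is nonempty and has no fixed components.

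\begin{definition}
The variety $X$ is \emph{$G$-birationally superrigid} if it is not $G$-birational to any other $G$-Mori fibration, and all its $G$-birational self-maps are biregular.
\end{definition}

\begin{theorem}[{Noether--Fano; see \cite[Theorem 3.2.6, Corollary 3.3.3]{CS16}}]\label{t:NF}
Suppose that $(X,\frac1\mu\MM)$ is canonical for every $G$-invariant mobile linear system $\MM\sim_\QQ-\mu K_X$ with $\mu>0$. Then $X$ is $G$-birationally superrigid.
\end{theorem}

A \emph{non-canonical center} of $(X,\frac1\mu\MM)$ is the center of an exceptional divisor with negative discrepancy. It is a curve or a point.

\begin{theorem}\label{t:local}
Let $M_1,M_2$ be general members of a mobile linear system $\MM\sim_\QQ-\mu K_X$, and let $P$ be a non-canonical center of $(X,\frac1\mu\MM)$.
\begin{enumerate}
\item[(i)] If $P$ is a smooth point, then $\mult_P(M_1\cdot M_2)>4\mu^2$ \textup{\cite[Corollary 3.4]{Co}}.
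\item[(ii)] If $P$ is an ordinary double point, then the exceptional divisor of its blow-up has coefficient greater than $\mu$ in the pull-back of $M_1$ \textup{\cite[Theorem 3.10]{Co}}.
\item[(iii)] If $P$ is a curve, then $\mult_PM_1>\mu$ \textup{\cite[Exercise 6.18]{KSC}}.
\end{enumerate}
\end{theorem}

\section{The Segre cubic}\label{s:segre}

Let $X=\{\sum x_i=\sum x_i^3=0\}\subset\PP^5$. Its singular points are ten ordinary double points, obtained from $(1:1:1:-1:-1:-1)$ by permuting the coordinates. By Proposition~\ref{p:eq} the stabilizer of one of them in $\Aut(X)$ has order at most $|W|=72$. Hence $\Aut(X)=\Sym_6$. Each of the fifteen splittings $ab|cd|ef$ of the indices into pairs gives a plane
$$x_a+x_b=x_c+x_d=x_e+x_f=0$$
in $X$. Each of these planes contains four nodes, and each node lies on six of them.

\begin{proposition}\label{p:ten}
If Assumption~\ref{ass} holds and $|\Sigma|=10$, then $(X,G)$ is as in case~1 of Theorem~\ref{main}.
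\end{proposition}
\begin{proof}
By Propositions~\ref{p:config} and~\ref{p:eq}, $X$ is the Segre cubic. The order of $G\subset\Sym_6$ is divisible by $5$, so $G$ either fixes a letter and is transitive on the other five, or is $2$-transitive. The groups of the first kind are $\Cyc_5$, $\Dih_{10}$, $\Cyc_5\rtimes\Cyc_4$, $\Alt_5$, $\Sym_5$, and those of the second kind are $\operatorname{PSL}_2(\mathbb F_5)$, $\PGL_2(\mathbb F_5)$, $\Alt_6$, $\Sym_6$ (see \cite[\S2.9]{DM}). So a group not listed in case~1 lies in a conjugate of $\PGL_2(\mathbb F_5)$.

The latter group preserves one of Sylvester's totals, that is, a set of five splittings no two of which share a pair (see \cite[Chapter 6]{CvL}). Any two of the corresponding five planes meet in a single point. Their sum therefore cuts five disjoint lines on a general hyperplane section of $X$, and this curve has self-intersection $-5$. So the sum is an invariant divisor whose class is not proportional to the hyperplane class, contrary to $\rk\Cl(X)^G=1$.
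\end{proof}

For the rest of the section we drop Assumption~\ref{ass}, and let $\Alt_5$ permute $x_1,\dots,x_5$. These five variables are homogeneous coordinates on $\PP^4$. Put
$$S=X\cap\{x_0=0\},\qquad s=x_1^2+\dots+x_5^2,\qquad w=(0:0:0:0:1:-1).$$
The stabilizer of $w$ is $\langle(1\,2\,3),(1\,2)(4\,5)\rangle\simeq\Sym_3$, so its orbit $\Omega$ has length $10$.

\begin{lemma}\label{l:fixed}
\textup{(i)} The fixed locus of $(1\,2\,3)$ on $X$ is the irreducible plane cubic $\Gamma=X\cap\{x_1=x_2=x_3\}$.

\textup{(ii)} The set $\Gamma\cap S$ consists of $w$ and two points with orbits of length $20$. The form $s$ vanishes at none of them.

\textup{(iii)} The only orbit in $S$ of length less than $12$ is $\Omega$.
\end{lemma}
\begin{proof}
Outside the plane $x_1=x_2=x_3$, the fixed points in $\PP^4$ are $(0:1:\omega:\omega^2:0:0)$, where $\omega$ is a primitive cube root of unity. They are not on $X$. In the coordinates $x_0$, $u=x_4+x_5$, $v=x_4-x_5$ on this plane, $\Gamma$ has the Weierstrass equation
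$$27uv^2+(2x_0-u)^2(8x_0+5u)=0,$$
so it is irreducible.

On the line $x_0=0$ this equation reads $u(27v^2+5u^2)=0$, while $6s=3v^2+5u^2$. These forms have no common root. The root $u=0$ is $w$. At the other two roots $x_1=-u/3$ is nonzero and $x_1,x_4,x_5$ are distinct, so the stabilizer is $\langle(1\,2\,3)\rangle$. This proves (ii).

A subgroup of $\Alt_5$ of order greater than $5$ contains a $3$-cycle or is $\Dih_{10}$. The group $\Dih_{10}$ has no fixed point in the hyperplane $x_0=0$: there a $5$-cycle has the four primitive fifth roots of unity as eigenvalues, and an involution exchanges the eigenspaces of $\zeta$ and $\zeta^{-1}$. So (iii) follows from (i) and (ii).
\end{proof}

\begin{lemma}\label{l:isolate}
For every orbit $O\subset X$ there are positive integers $d,m$ with $m|O|\ge3d$, and forms of degree at most $d$ which vanish to order at least $m$ at each point of $O$ and have finitely many common zeros on $X$.
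\end{lemma}
\begin{proof}
We take $m=1$ except in the last case.

Suppose first that no point of $O$ is fixed by a $3$-cycle. For $1\le i<j\le5$, the $3$-cycle on the other three indices acts freely on $O$ and preserves the ratio $(x_i:x_j)$. So this ratio, where defined, takes at most $|O|/3$ values on $O$. Hence some nonzero binary form $f_{ij}(x_i,x_j)$ of degree at most $|O|/3$ vanishes on $O$. The forms $f_{ij}$ leave finitely many possibilities for each ratio of coordinates, so they have finitely many common zeros.

Otherwise $O$ contains a point $p\in\Gamma$ with $(x_1,\dots,x_5)=(a,a,a,b,c)$. Normalize it by $x_0=1$ if $p\notin S$, and by $s=1$ if $p\in S$, which is possible by Lemma~\ref{l:fixed}(ii). If $|O|\ge10$, take the following forms for $1\le i\le5$:
$$
\begin{array}{l|c|l|c}
 & |O| & \text{forms} & d\\ \hline
p\notin S & \ge10 & (x_i-ax_0)(x_i-bx_0)(x_i-cx_0) & 3\\
p=w & 10 & x_i(2x_i^2-s) & 3\\
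p\in S,\ p\ne w & 20 & (x_i^2-a^2s)(x_i^2-b^2s)(x_i^2-c^2s) & 6
\end{array}
$$
At a common zero the normalizing form $x_0$ or $s$ cannot vanish. Once it is scaled to $1$, each $x_i$ has finitely many possible values.

If $|O|<10$, then $p\notin S$ and at least four of $a,a,a,b,c$ are equal. They are not all equal, since $(-5:1:1:1:1:1)\notin X$. So $O$ consists of five points. They are independent, because their differences span the hyperplane $x_0=0$. Two of them lie in the plane of $\Gamma$, so the line joining them is not in $X$, by Lemma~\ref{l:fixed}(i). By symmetry the same holds for all ten lines joining points of $O$. Choose coordinates $y_0,\dots,y_4$ with $O$ as the set of coordinate points. The cubics $y_iy_jy_k$, $i<j<k$, vanish to order at least $2$ on $O$, and their common zeros in $\PP^4$ are these ten lines. So we can take $d=3$ and $m=2$.
\end{proof}

Let $\MM\sim_\QQ-\mu K_X$, $\mu>0$, be an $\Alt_5$-invariant mobile linear system with general members $M_1,M_2$. The effective cycle $Z=M_1\cdot M_2$ has degree $12\mu^2$.

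\begin{lemma}\label{l:points}
No point is a non-canonical center of $(X,\frac1\mu\MM)$.
\end{lemma}
\begin{proof}
The group $\Alt_5$ is transitive on the nodes. So on their blow-up all exceptional divisors have the same coefficient $\nu$ in the pull-back of $M_1$. In one of the fifteen planes, a general conic through the four nodes is not contained in $M_1$. Intersecting the proper transforms gives $4\mu-4\nu\ge0$. By Theorem~\ref{t:local}(ii), no node is a center.

Suppose that a smooth point is a center, and let $O$ be its orbit. Let $Y$ be the hypersurface given by a general form of degree $d$ in the ideal generated by the forms of Lemma~\ref{l:isolate}. It contains no component of $Z$. Theorem~\ref{t:local}(i) then gives the contradiction
\[12\mu^2d=Y\cdot Z\ge m\sum_{p\in O}\mult_pZ>4\mu^2m|O|\ge12\mu^2d.\qedhere\]
\end{proof}

\begin{lemma}\label{l:curves}
No curve is a non-canonical center of $(X,\frac1\mu\MM)$.
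\end{lemma}
\begin{proof}
Let $C$ be the union of the $\Alt_5$-translates of such a curve. By Theorem~\ref{t:local}(iii) we have $12\mu^2=\deg Z>\mu^2\deg C$, so $\deg C\le11$.

Suppose that $C\not\subset S$. Then no component of $C$ lies in $S$, and $C\cap S=\Omega$ by Lemma~\ref{l:fixed}(iii). The ten local intersection numbers of $C$ with $x_0=0$ are equal, so they equal $1$. Hence $C$ is smooth at $w$. The stabilizer $\Sym_3$ of $w$ acts on $T_wC$ by a character, which is trivial on $(1\,2\,3)$. An automorphism of finite order of an irreducible curve is trivial if it fixes a smooth point and acts trivially on the tangent space there. So the component of $C$ through $w$ is fixed pointwise by $(1\,2\,3)$, and equals $\Gamma$. But $\Gamma\cap S\not\subset\Omega$ by Lemma~\ref{l:fixed}(ii).

Suppose that $C\subset S$. Then $6\mu=\deg(M_1\cdot S)>\mu\deg C$, so $\deg C\le5$. Bring's curve $B=S\cap\{s=0\}$ is smooth. Indeed, at a singular point the matrix with columns $(1,x_i,x_i^2)$, $1\le i\le5$, would have rank at most $2$. The coordinates $x_1,\dots,x_5$ would then take only two values. As their sum is zero, they could be scaled to rational numbers, giving $s\ne0$. Being a smooth complete intersection, $B$ is irreducible of degree $6$, so it is not a component of $C$. Thus $C\cap\{s=0\}$ is a nonempty invariant subset of $S$ with at most $10$ points. It must be $\Omega$, whereas $s(w)\ne0$.
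\end{proof}

\begin{theorem}\label{t:rigid}
If $G\subset\Sym_6$ contains a standard $\Alt_5$, then the Segre cubic is a $G$-birationally superrigid $G$-Fano variety.
\end{theorem}
\begin{proof}
In coordinates $(t:y_1:\dots:y_4)$ with a node at $(1:0:\dots:0)$, the equation of $X$ is $tq(y)+c(y)=0$. Projection from the node identifies $X\setminus\{q=0\}$ with the complement of a quadric in $\PP^3$, which has finite class group. The surface $X\cap\{q=0\}$ has degree $6$, so it is the union of the six planes through the node. Hence the fifteen planes generate $\Cl(X)\otimes\QQ$. They are permuted transitively by $\Alt_5$, so $\rk\Cl(X)^G=1$ and $X$ is $G$-Fano. A $G$-invariant linear system is $\Alt_5$-invariant, so Lemmas~\ref{l:points} and~\ref{l:curves} and Theorem~\ref{t:NF} finish the proof.
\end{proof}

\section{Orbits of nine singular points}\label{s:nine}

\begin{proposition}\label{p:nine}
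If Assumption~\ref{ass} holds and $|\Sigma|=9$, then $(X,G)$ is as in case~2 of Theorem~\ref{main}.
\end{proposition}
\begin{proof}
By Propositions~\ref{p:config} and~\ref{p:eq}, $X$ is given by \eqref{eq:pencil} and $G\subset W$. Since $G$ fixes $o$, Lemma~\ref{l:inv} gives $\lambda\ne-1$. So $\Sing X=\Sigma=\Sigma_9$ and $\Aut(X)\subset W$. The plane $x_0=x_1=x_2$ is not invariant, so some element of $G$ exchanges the two triples of coordinates. This forces $\lambda^2=1$. Hence $\lambda=1$ and $\Aut(X)=W$.

The order of $G$ is divisible by $9$, so $G$ contains the normal Sylow subgroup $N=\Cyc_3^2$ of $W$. If $[G:N]\le2$, the irreducible representations of $G$ have dimension at most $2$, and there is an invariant line in $\PP^4$. So $G/N$ is either $W/N\simeq\Dih_8$ or one of its three subgroups of order $4$. One of these three preserves both triples and has been excluded. The cyclic one gives $\Cyc_3^2\rtimes\Cyc_4$. The last one gives the group generated by $N$ and the commuting involutions $(0\,3)(1\,4)(2\,5)$ and $(0\,3)(1\,5)(2\,4)$. The first involution centralizes the diagonal of $N$ and inverts the antidiagonal, and the second does the opposite. So this group is $\Sym_3^2$, and it is transitive on the coordinates.
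\end{proof}

\section{Orbits of six or five singular points}\label{s:small}

We keep Assumption~\ref{ass}. Both constructions below are those of \cite[\S6]{Av}, in a form that needs no information on the types of the singularities.

\begin{proposition}\label{p:six}
The orbit $\Sigma$ is not a frame.
\end{proposition}
\begin{proof}
Suppose that $\Sigma=\{[v_1],\dots,[v_6]\}$ is a frame, with $\sum v_i=0$. Then $G$ acts on $\PP^4$ by permuting the $v_i$. Send a point $[z]=[\sum z_iv_i]$ with distinct $z_i$ to the class of $(z_1,\dots,z_6)$ in the moduli space $M_{0,6}$ of six ordered points of $\PP^1$. This map is equivariant. Its fiber through $[z]$ consists of $[z]$ and the points $[\sum v_i/(t-z_i)]$, so it is an open part of the rational curve
$$\gamma(t)=\sum_i v_i\prod_{j\ne i}(t-z_j)=t^4z+(\text{terms of lower degree}).$$
If $[z]\in X$, the polynomial $F(\gamma(t))$ has degree at most $11$. It has a multiple root at each of the six values $z_i$, because $[\gamma(z_i)]=[v_i]$ is singular on $X$. So it is zero, and the curve lies in $X$. Thus $X$ is equivariantly fibered by rational curves over a surface, contrary to Lemma~\ref{l:fib}.
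\end{proof}

\begin{proposition}\label{p:five}
The orbit $\Sigma$ does not consist of five independent points.
\end{proposition}
\begin{proof}
Otherwise take them as the coordinate points, so that $G$ acts by monomial matrices. Inversion of the coordinates conjugates monomial transformations to monomial ones. By \eqref{eq:cremona} it maps $X$ birationally and equivariantly onto an irreducible hypersurface of degree at most $2$ in $\PP^4$. A hyperplane and a smooth quadric are excluded by hypothesis. For a singular quadric, projection from its vertex contradicts Lemma~\ref{l:fib}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{p:config}, \ref{p:six} and~\ref{p:five}, the orbit $\Sigma$ has length $10$ or $9$. Propositions~\ref{p:ten} and~\ref{p:nine} give cases~1 and~2, and the last assertion is Theorem~\ref{t:rigid}.
\end{proof}

\end{document}
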